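\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\P{{\mathbb P}}
\def\Qb{\overline{\mathbb Q}}\def\G{{\mathbb G}}
\def\E{{\mathcal E}}\def\L{{\mathcal L}}\def\O{{\mathcal O}}\def\K{{\mathcal K}}\def\T{{\mathcal T}}
\def\e{\varepsilon}\def\d{{\rm d}}\def\Cr{\operatorname{Cr}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\title{Uniform bounds for the multiple torsion values of sections of an elliptic scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\sc Abstract.} Let $\Gamma$ be a group of sections of a non-isotrivial elliptic scheme over a complex curve $B$. Corvaja, Demeio, Masser and Zannier proved that the non-torsion elements of $\Gamma$ take multiple torsion values at only finitely many points of $B$. We bound the number of these points in terms of the topology of $B$ and the canonical heights of generators of $\Gamma$ alone, provided that $\Gamma$ has rank at most two or that no subgroup of rank two descends to a smaller base. For arbitrary $\Gamma$ we prove the same bound for the points where specialization has cyclic kernel, and we reduce what remains to Pink's conjecture.

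\section{Introduction}

Let $\E\to B$ be a non-isotrivial elliptic scheme over a smooth complex curve of genus $g$ with $\delta$ points at infinity, and let $\Gamma$ be a torsion-free group of sections. A nonzero $\sigma\in\Gamma$ takes torsion values at infinitely many points, and as a rule it crosses the torsion curves transversally. Our subject is the set of exceptions,
\[
M_\Gamma=\{b\in B:\ \text{some nonzero $\sigma\in\Gamma$ is tangent to the zero section above $b$}\}.
\]
Multiplication by a nonzero integer is \'etale, so this is the set $\bigcup_{\sigma\ne0}M_\sigma$ of \cite{CDMZ}. We shall also need
\[
Z_\Gamma=\{b\in B:\ \text{the kernel of $\Gamma\to\E_b$ has rank at least $2$}\}.
\]
Canonical heights $\hat h$ are taken with respect to twice the origin.

\subsection{Generalities on $M_\Gamma$}

\underline{\it $M_\Gamma$ is finite}: This is proved in \cite[\S2]{CDMZ}. Over a number field the points of $M_\Gamma$ have bounded degree and bounded height, so Northcott's theorem applies. The resulting count depends on the number field and on the arithmetic heights of the equations. Ottolini \cite{Ot} gave another proof and an extension to abelian schemes. For tori and split semiabelian varieties see \cite{MM,BCO}.

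\medskip
\underline{\it The case of one section}: When $\Gamma$ is cyclic much more is known. Ulmer and Urz\'ua \cite{UU} proved that $|M_\Gamma|\le 2g-2+\delta-\deg\omega$, where $\omega$ is the Hodge bundle; see also \cite{MN,UV}. Their argument counts the critical points of one Betti map. In higher rank there are infinitely many such maps, and we know of no earlier bound independent of the arithmetic of the equations.

\medskip
\underline{\it The set $Z_\Gamma$}: This too is finite \cite{MZ,BC}, and it overlaps $M_\Gamma$ for a simple reason. If everything is defined over $\Q$ and $b\in Z_\Gamma$ is rational, two independent sections vanishing at $b$ have rational derivatives there, so a nontrivial combination is tangent to zero. Hence a uniform bound for $M_\Gamma$ contains a uniform statement of Zilber--Pink type.

\subsection{Our results}

\subsubsection{Uniformity}
Let $E$ be the generic fibre. We say that a subgroup of $\Gamma$ \emph{descends} if it lies in $E_0(F_0)$, for a model $E_0$ of $E$ over a field $F_0$ with $\C\subset F_0\subsetneq\C(B)$.

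\begin{theorem}\label{main}
Given $g,\delta,H$, there is a number $c=c(g,\delta,H)$ with the following properties, for all $\E\to B$ as above and all $\Gamma$ generated by sections of canonical height at most $H$.

{\rm(i)} $|M_\Gamma\setminus Z_\Gamma|\le c$.

{\rm(ii)} If $\Gamma$ has rank at most $2$, or if no subgroup of rank $2$ of $\Gamma$ descends, then $|M_\Gamma|\le c$.
\end{theorem}

Thus the field of definition and the coefficients play no role. The hypothesis in (ii) holds for every $\Gamma$ if $\E$ is not a base change of degree $>1$. The Mordell--Weil group of a rational elliptic surface is generated by sections of absolutely bounded height \cite{OS}, and so we obtain the following.

\begin{corollary}
There is an absolute constant $c$ such that, on any non-isotrivial rational elliptic surface which is not a base change of degree $>1$, at most $c$ fibres contain a point where two distinct sections are tangent.
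\end{corollary}

\subsubsection{What is not proved}
One would like a bound for $|M_\Gamma|$ with no hypothesis on $\Gamma$, and ideally one depending only on $g$ and $\delta$. We do not remove the dependence on $H$, and we do not compute $c$. The hypothesis in (ii) can be dropped if Pink's conjecture holds (Proposition \ref{pink}). A preprint announcing the Zilber--Pink conjecture for mixed Shimura varieties has just appeared \cite{OAI}; we have not examined it and do not use it. The theorem of \cite{BCGT} does not give what is needed, since in rank $\ge3$ the relevant varieties are degenerate in the sense of that paper.

\subsubsection{The method}
Suppose that a member of a fixed family, with parameter $s$, has very many tangencies of the kind in (i). In Section \ref{S3} we show that the degree of $s$ is negligible compared with its height. In Section \ref{S4} a determinant of Jacobi forms shows that most tangencies lie on fibres of negligible height. In Section \ref{S5} we read these tangencies as quasi-integral points for a big divisor, which is absurd. Section \ref{S6} deals with $Z_\Gamma$.

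Several ideas are borrowed. Section \ref{S3} follows the Pila--Zannier strategy, with the determinant method of \cite{BP,PW}. Fibre powers are used as in \cite{St,DGH}. The comparison of local contributions with the height of the parameter recalls \cite{HS,DKY}, and our limit heights are those of globally valued fields \cite{BDHS}. Tangencies are viewed in the tangent bundle in \cite{MM,Ot}, and the use of real relations in Section \ref{S6} comes from \cite{Ha}.

\section{The Betti map in a family}\label{S2}

\subsection{Reduction to the Legendre scheme}

Let $\L\to Y=\P_1\setminus\{0,1,\infty\}$ be the scheme $y^2=x(x-1)(x-\lambda)$, with modular invariant $J$. An irreducible curve $C\subset\L^r$ dominating $Y$ carries sections $\sigma_i=(x_i,y_i)$. For $m\in\Z^r$ put $\sigma_m=\sum m_i\sigma_i=(x_m,y_m)$. We shall use the standard estimates
\begin{equation}\label{zim}
\hat h(\sigma_m)=\deg x_m+O(\deg\lambda),\qquad \hat h(P)=h(x(P))+O(1+h(\lambda)),
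\end{equation}
the second for $P\in\L_\lambda(\Qb)$, both with absolute constants.

We say that $C$ has \emph{type $(r,d)$} if the $\sigma_i$ are independent and $\lambda,x_i,y_i$ have degree at most $d$. We ignore the boundedly many points of $C$ where $\lambda$ is not \'etale. Put $\Lambda(b)=\{m:\sigma_m(b)=0\}$. A point $b$ is a \emph{tangency with vector $n\ne0$} if $\sigma_n$ is tangent to zero at $b$. It is \emph{simple} if $\Lambda(b)$ has rank one, and then we take for $n$ a generator. Otherwise it is \emph{double}.

Let $\mathcal R$ be the set of lattices of rank $<r$ of the form $\{m:\sigma_m-\sigma'_m\text{ is torsion}\}$, where $(\sigma_i),(\sigma'_i)\in\L(\overline{\C(\lambda)})^r$ are generic points of two curves of type $(r,d)$. Such a lattice is the kernel of the Gram matrix of the $\sigma_i-\sigma'_i$. The entries are bounded, and have bounded denominators by Shioda's height formula. So $\mathcal R$ is finite. We call $C$ \emph{primitive} if $\C(\lambda,\sigma_m:m\in L)=\C(C)$ for each $L\in\mathcal R$ of rank $\ge2$. This is automatic for $r\le2$.

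\begin{theorem}\label{leg}
There is $c(r,d)$ such that {\rm(i)} a curve of type $(r,d)$ has at most $c(r,d)$ simple tangencies, and {\rm(ii)} a primitive one has at most $c(r,d)$ double tangencies.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
Adjoining the $4$-torsion gives an \'etale cover of $B$, of absolutely bounded degree, over which $\E=\lambda^*\L$. By Riemann--Hurwitz, the degree and the number of ramification points of $\lambda$ are bounded in terms of $g,\delta$. So is the rank of $\Gamma$, by Shioda--Tate. A maximal independent set of generators then defines, by \eqref{zim}, a curve $C$ of bounded type. Apart from boundedly many points, $M_\Gamma\setminus Z_\Gamma$ and $M_\Gamma\cap Z_\Gamma$ correspond to its simple and double tangencies.

Suppose that no subgroup of rank two descends, and let $\sigma,\tau\in\Gamma$ be independent. Let $F_0$ be generated by $J$ and by the values at $\sigma,\tau,\sigma+\tau$ of the abscissa, normalized so as not to depend on the model. There is a curve $E_0/F_0$ with invariant $J$ on which $\sigma$ is rational, and then $\tau$ is rational too. The geometric isomorphisms from $E_0$ to $E$ and to $\L_\lambda$ which match $\sigma$ are unique. They are therefore defined over $\C(B)$ and over $F_1=\C(\lambda,\sigma,\tau)$ respectively. The hypothesis gives $F_0=\C(B)$, so all of $\Gamma$ lies in $\L(F_1)$. Thus $C$ is primitive.
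\end{proof}

From now on we suppose that Theorem \ref{leg} fails, so that there are curves $C_\nu$ with at least $\nu$ tangencies of the kind considered. We may take them over $\Qb$. Indeed, adjoin to $\nu$ tangencies a point $b_0$ with $\Lambda(b_0)=0$, and specialize the field of definition. By N\'eron's specialization theorem \cite[\S11.1]{Se} this can be done without changing the lattices $\Lambda$ at these points, and the other requirements are constructible conditions.

The $C_\nu$ give points $s_\nu$ of a Hilbert scheme of finite type. Passing to a subsequence, we suppose that they lie in an irreducible variety $S$, every proper closed subset of which contains only finitely many terms. We may thus shrink $S$, and arrange the following.

\begin{itemize}
\item $S$ is smooth and affine. The curves $C_s$ are irreducible and distinct, and primitive if the $C_\nu$ are.
\item The $\sigma_i$ are independent on every $C_s$, and $\deg x_m\asymp|m|^2$ for large $|m|$. (Apply \eqref{zim} to large fixed multiples of $\sigma_i$ and $\sigma_i+\sigma_{i'}$: the Gram matrix on $C_s$ is then close to the generic one.)
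\item There is a monic $G\in\O(S)[\lambda]$, divisible by $\lambda(\lambda-1)(\lambda^2-\lambda+1)$, such that the part $X$ of the total family where $G\neq0$ is finite \'etale over $\{G\ne0\}\subset S\times\mathbb A^1$, and no $2\sigma_i$ vanishes anywhere on $X$.
\end{itemize}

We discard the boundedly many points outside $X_s$. Let $K_0$ be a number field of definition for the family, and put
\[
D_\nu=[K_0(s_\nu):K_0],\qquad h_\nu=1+h(s_\nu).
\]
Constants $c$ depend only on the family unless we say otherwise. We fix a non-principal ultrafilter on the indices $\nu$. Limits and the words ``almost all $\nu$'' refer to it.

\subsection{Real and complex Betti coordinates}

Locally on $X(\C)$, let $\omega=(\omega_1,\omega_2)$ be a basis of periods and $z_i$ a logarithm of $\sigma_i$. A prime denotes $\partial/\partial\lambda$ with $s$ fixed. Define $\beta_i\in\R^2$ and $\gamma_i\in\C^2$ by
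\[
z_i=\beta_i\cdot\omega=\gamma_i\cdot\omega,\qquad z_i'=\gamma_i\cdot\omega'.
\]
So $\beta_i$ is the Betti map, while $\gamma_i$ is holomorphic. For $a\in\R^r$ define $z_a,\beta_a,\gamma_a$ by linearity, and put $\eta_a=z_a'-\beta_a\cdot\omega'$. On $X_s$ we have $\d\beta_a\cdot\omega=\eta_a\,\d\lambda$. Hence $b$ is critical for $\beta_a$ if and only if $\eta_a(b)=0$, that is, $\gamma_a(b)=\beta_a(b)$. A tangency with vector $n$ is a critical point of $\beta_n$ with value in $\Z^2$.

We need the following form of the Ax--Schanuel theorem.

\begin{theorem}\label{AS}
For $I=1,\dots,e$ let $b_I(u)$ be a non-constant holomorphic germ in a curve of $\L^{\rho_I}$ with independent sections. Suppose that no two of the $J(b_I(u))$ satisfy a modular equation. Then the values of $\lambda,\omega,\omega'$ and the $\gamma_i$ along these germs generate over $\C$ a field of transcendence degree at least $1+\sum_I(3+2\rho_I)$.
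\end{theorem}

\begin{proof}
The functions $\omega,\omega',z_i,z_i'$ define a flat principal bundle on the Zariski closure of the germ $(b_I)$, with group $\mathbf G=\prod_I {\rm SL}_2\ltimes(\C^2)^{\rho_I}$. The Galois group surjects onto each factor \cite{An}. It also surjects onto ${\rm SL}_2^e$, as the elliptic curves are pairwise non-isogenous. The modules $\C^2$ for different $I$ are not isomorphic, so the Galois group is $\mathbf G$. Its Lie algebra is perfect, so no proper analytic subgroup is Zariski dense. For such groups, \cite[Theorem A]{BCFN} says that a germ of curve in a leaf, with Zariski dense projection, has Zariski closure of dimension at least $1+\dim\mathbf G$.
\end{proof}

``Definable'' refers to $\R_{an,exp}$. By \cite{PS}, $X(\C)$ is covered by finitely many definable open sets carrying definable branches of $\omega$ and the $z_i$, with the $\beta_i$ bounded and with $\omega_1/\omega_2$ in finitely many translates of the standard fundamental domain. Let $\mathcal W$ be their disjoint union. Let $\Cr(s,a)\subset\mathcal W$ be the set of critical points of $\beta_a$ above $s$.

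\begin{lemma}\label{crit}
For $a\ne0$ we have $|\Cr(s,a)|\le c$. In particular a tangency of $X_{s_\nu}$ has degree at most $cD_\nu$.
\end{lemma}

\begin{proof}
An infinite $\Cr(s,a)$ would contain an arc, along which $\gamma_a=\beta_a$ is constant. Then $\gamma_a$ would be constant, against Theorem \ref{AS}. Uniformity follows from o-minimality. Finally, the tangencies with a given vector form a Galois stable set.
\end{proof}

An injective analytic arc $s(t)$ in $S(\C)$ determines locally branches $\sigma_m(t)$, which are algebraic functions of $\lambda$. We call $L=\{m:\sigma_m(t)\text{ is independent of }t\}$ the \emph{fixed lattice} of the arc.

\begin{lemma}\label{arc}
We have $L\in\mathcal R$. For $m\notin L$ the map $t\mapsto\sigma_m(t)$ has countable fibres. If $z_a$ is independent of $t$, then $a\in L\otimes\R$.
\end{lemma}

\begin{proof}
The fibres are countable by analyticity. The lattice $L$ is saturated by continuity, and $L\ne\Z^r$ because the $C_s$ are distinct. For $t$ outside a countable set, $L$ therefore consists of the $m$ such that $\sigma_m(t)-\sigma_m(0)$ is torsion. The last assertion follows from Theorem \ref{AS}, applied to a basis of the group generated by these differences.
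\end{proof}

\subsection{Heights}\label{heights}

Given a sequence $H_\nu\to\infty$, let $\K$ and $k$ consist of the elements of the ultrapower of $\Qb$ of height $O(H_\nu)$ and $o(H_\nu)$ respectively. Both are algebraically closed fields, and $\tilde h=\lim h/H_\nu$ is defined on each $\P_n(\K)$. For varieties and maps over $k$, the error terms in Weil's theory of heights are $o(H_\nu)$. So for a projective $k$-variety $V$ we obtain functions $\tilde h_A$ on $V(\K)$. They are additive and functorial in $A\in{\rm Pic}\,V$, and non-negative outside the base locus of $A$.

\begin{lemma}\label{silv}
For almost all $\nu$, every $b\in X_{s_\nu}$ with $\Lambda(b)\ne0$ satisfies $h(\lambda(b))\le ch_\nu$ and $\hat h(\sigma_i(b))\le ch_\nu$. The vector of a simple tangency satisfies
\begin{equation}\label{T}
|n|\le T_\nu:=c(D_\nu h_\nu)^c .
\end{equation}
\end{lemma}

\begin{proof}
If the first bound fails, choose $b_\nu$ with $H_\nu=h(\lambda(b_\nu))$ and $H_\nu/h_\nu\to\infty$. Then $s=(s_\nu)$ lies in $S(k)$. On the smooth model of $X_s$ a line bundle of degree zero has $\tilde h=0$, since adding any multiple of it to an ample one preserves ampleness. Thus $\tilde h(x_m(b))=\deg x_m/\deg\lambda$. By \eqref{zim}, the quadratic forms $\lim\hat h(\sigma_m(b_\nu))/H_\nu$ and $\hat h(\sigma_m)/\deg\lambda$ in $m$ have bounded difference, so they coincide. But the first is degenerate and the second is definite.

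The second bound follows, since $x_i$ is integral over $\O(S)[\lambda,G^{-1}]$. Masser's estimate (\cite{Ma}, see \cite{BC}) says that the relation lattice of $r$ points of $\L_\lambda$ has generators bounded polynomially in the degree of a field of definition, in $h(\lambda)$ and in the heights of the points. With Lemma \ref{crit} this gives \eqref{T}.
\end{proof}

\section{The degree of the parameter}\label{S3}

In Sections \ref{S3}--\ref{S5} we prove Theorem \ref{leg}(i), by induction on $r$. Applying the inductive hypothesis to a basis of a sublattice, we obtain:
\begin{equation}\label{ind}
\text{\parbox{.8\textwidth}{for each $L\subset\Z^r$ of rank $<r$, the number of simple tangencies of $X_{s_\nu}$ with vector in $L$ is bounded independently of $\nu$.}}
\end{equation}
For $r=1$ this is vacuous.

In the next lemma it is essential that $N_0$ does not depend on the ambient dimension.

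\begin{lemma}\label{det}
Given $e\ge1$ and $\e>0$ there is $N_0$ with the following property. For any $n$ and any bounded definable family of subsets of $\R^n$ of dimension $\le e$, the points of $T^{-1}\Z^n$ in a member of the family lie in $O(T^\e)$ linear subspaces of dimension $\le N_0$, uniformly in the member and in $T\ge1$.
\end{lemma}

\begin{proof}
Put $p=\lceil3e/\e\rceil$, $p'=\binom{p+e}{e}$ and $N_0=2p'$. By the parametrization theorem of \cite{PW}, each member is covered by boundedly many images of $(0,1)^e$ under maps with bounded $C^p$-norm. Cut $(0,1)^e$ into $O(T^\e)$ cubes of side at most $T^{-\e/e}$. By Taylor's formula the image of a cube lies within $O(T^{-3})$ of a subspace of dimension $\le p'$. So a minor of order $2p'$ formed with points of this image is $O(T^{-3p'})$. For points of $T^{-1}\Z^n$ it belongs to $T^{-2p'}\Z$, and hence vanishes when $T$ is large.
\end{proof}

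\begin{lemma}\label{fin}
Given $N_0$ there is $N$ with the following property. Let $a_1,\dots,a_N\in\R^r\setminus\{0\}$ lie in no $L\otimes\R$ with $L\in\mathcal R$, and let $A\subset(\R^2)^N$ be a subspace of dimension $\le N_0$. Then only finitely many $s\in S(\C)$ admit points $b_j\in\Cr(s,a_j)$, with distinct values of $\lambda$, such that $(\beta_{a_j}(b_j))_j\in A$.
\end{lemma}

\begin{proof}
Put $N_1=r+2N_0$. For $s_1,\dots,s_{N_1}\in S(\C)$ and a subspace $A'\subset\R^{N_1}$ of dimension $\le N_0$, consider
\[
F=\{(a,b_1,\dots,b_{N_1}):\ a\neq0,\ b_p\in\Cr(s_p,a),\ (\beta_a(b_p))_p\in A'\otimes\R^2\}.
\]
These sets form a definable family. Choose $N$ so that each is a union of fewer than $N$ analytic cells.

Suppose that there are infinitely many $s$ as in the statement. Then they contain an analytic arc; let $L$ be its fixed lattice. By Lemma \ref{arc} we can choose $s_1,\dots,s_{N_1}$ successively on the arc so that
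\begin{equation}\label{gen}
\text{for $m\notin L$, the curve $\sigma_m(X_{s_p})\subset\L$ is not defined over $\overline{\Q(s_1,\dots,s_{p-1})}$.}
\end{equation}
The $N_1$ corresponding vectors of $A$ are the rows of a matrix of rank $\le N_0$. Let $A'$ be its column space. Each $j\le N$ gives a point of $F$, and two of these lie in the same cell. Join them by an analytic arc $(a(u),b_p(u))$. No $\lambda(b_p(u))$ is constant, and $a(u)$ is not identically in $L\otimes\R$. We complexify $u$ near a general point. The components of $a(u)$ and of the $\gamma_{a(u)}(b_p(u))=\beta_{a(u)}(b_p(u))$ then generate a field $\mathcal F$ of transcendence degree at most $r+2N_0$.

Divide the indices $p$ into $e\le N_1$ classes $I$, according to the isogeny class of the elliptic curve over $b_p(u)$. In each class transport all the points $\sigma_i(b_p(u))$ to one curve by isogenies. They span a $\Q$-vector space $\Pi_I$, of dimension $\rho_I$ say; choose a basis among them. The map $\gamma$ is additive modulo constants, and an isogeny multiplies it by a constant invertible matrix. So each $p\in I$ gives two affine relations over $\mathcal F$ among the $2\rho_I$ coordinates $\gamma$ of this basis. Their linear part is given by the vector
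\[
\pi_p=\sum_i a_i(u)\,\sigma_i(b_p(u))\in\Pi_I\otimes\mathcal F .
\]
By \eqref{gen}, if $m\notin L$ then $\sigma_m(b_p(u))$ is not in the span of the points with smaller index. Since $a(u)\notin L\otimes\mathcal F$, the $\pi_p$ with $p\in I$ are linearly independent over $\mathcal F$.

In each class, $\lambda,\omega,\omega'$ contribute at most $4$ to the transcendence degree, because the Wronskian of $\omega$ is rational. With $\rho=\sum\rho_I$, Theorem \ref{AS} gives
\[
1+3e+2\rho\le(r+2N_0)+4e+(2\rho-2N_1).
\]
This says that $N_1<e$, a contradiction.
\end{proof}

\begin{proposition}\label{deg}
We have $h_\nu\to\infty$, $D_\nu=h_\nu^{o(1)}$ and $\log T_\nu=O(\log h_\nu)$.
\end{proposition}

\begin{proof}
Fix $\e>0$. Take $N_0$ from Lemma \ref{det} with $e=2\dim S+1$, and then $N$ from Lemma \ref{fin}. By \eqref{ind}, for large $\nu$ there are $N$ simple tangencies with distinct $\lambda$, whose vectors $n_j$ lie in no $L\in\mathcal R$. Put $a_j=n_j/T_\nu$. The set
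\[
\{(\beta_{a_j}(b_j))_{j\le N}:\ s\in S(\C),\ b_j\in\Cr(s,a_j)\}
\]
belongs to a bounded definable family, and has dimension at most $2\dim S$ by Lemma \ref{crit}. Conjugation over $K_0$ does not change the $n_j$. So each conjugate of $s_\nu$ yields a point of this set in $T_\nu^{-1}\Z^{2N}$. These points lie in $O(T_\nu^\e)$ subspaces $A$. By Lemma \ref{fin} and o-minimality, each $A$ accounts for boundedly many conjugates. Hence $D_\nu\ll_\e T_\nu^\e$.

As $\e$ is arbitrary, \eqref{T} now gives $D_\nu\ll_\e h_\nu^\e$. If $h_\nu$ were bounded, so would be $T_\nu$, and Lemma \ref{crit} would bound the number of simple tangencies.
\end{proof}

\section{The heights of the exceptional fibres}\label{S4}

The aim of this section is the following.

\begin{proposition}\label{small}
For each $\e>0$ there is $N$ such that, for almost all $\nu$, at most $N$ simple tangencies of $X_{s_\nu}$ satisfy $h(\lambda(b))\ge\e h_\nu$.
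\end{proposition}

We work in a number field $K$ containing all the numbers in question. For a place $v$ put $d_v=[K_v:\Q_v]/[K:\Q]$, $v(\cdot)=-\log|\cdot|_v$ and $w_v(b)=\log^+|J(b)|_v$. If $v$ is archimedean or $w_v(b)>0$, the fibre over $b$ is $\C_v^*/q^\Z$. Here $v(q)=w_v(b)$ at finite places. At infinite places we take $|q|\le e^{-\pi\sqrt3}$, so that $v(q)=w_v(b)+O(1)$. For a point $P$ represented by $u$ we put $\vartheta_v(P)=v(u)/v(q)\in\R/\Z$, which is defined up to sign.

\subsection{Tangencies near the cusps}

A tangency leaves few possibilities for $\vartheta_v$.

\begin{lemma}\label{loc}
There are positive integers $e_0,c_0$, depending only on the family, with the following property. Fix $0<\varrho<1$ and $m\in e_0\Z^r$ with $|m|\ge c_0$. For almost all $\nu$ there are numbers $W_v\ge0$ with $\sum d_vW_v\le c_0h_\nu$, and symmetric sets $\Theta_v\subset\R/\Z$ with at most $c_0$ elements, such that the following holds. If $b$ is a simple tangency whose vector $n$ satisfies ${\rm dist}(m,\R n)\le\varrho$, and $w_v(b)>0$, then one of these alternatives occurs:

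{\rm(a)} $\vartheta_v(\sigma_m(b))$ is within $c_0\varrho$ of $0$;

{\rm(b)} $\vartheta_v(\sigma_m(b))$ is within $c_0\varrho$ of $\Theta_v$, and $w_v(b)\le W_v$;

{\rm(c)} $v$ lies in a set $\mathcal B(b)$ with $\sum_{v\in\mathcal B(b)}d_vw_v(b)=o(h_\nu)$.
\end{lemma}

\begin{proof}
Write $s,D,T$ for $s_\nu,D_\nu,T_\nu$. Replace $X_s$ by a component $\tilde X$ of the \'etale cover trivializing the $4$-torsion. On each component of the region where $|J|_v>1$ (or $|J|_v$ is large, if $v$ is infinite), the scheme is then a Tate curve with analytic parameter $q$. We call \emph{cusps} the poles of $J$. Their orders are bounded, and we let $e_0$ be a common multiple.

Over the $J$-line, $\tilde X$ has an equation of bounded degree and of height $O(h_\nu)$. By the quantitative Eisenstein theorem \cite{BB}, its Puiseux expansions at $J=\infty$ converge for $\log|J|_v>R_v$, where $R_v\ge0$ and $\sum d_vR_v\le ch_\nu$. We enlarge the $R_v$, keeping this bound, so that the region $w_v>R_v$ avoids the discriminant and the other punctures. It is then a disjoint union of punctured discs centred at the cusps. At infinite places we also take $R_v$ larger than a suitable constant.

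\smallskip
\emph{Finite places.} By semistable reduction \cite{BPR}, the Berkovich curve $\tilde X$ has a minimal set of \emph{vertices} whose complement is a disjoint union of open discs, open annuli and punctured open discs. We call the last two kinds \emph{edges}. The numbers of vertices and edges are bounded in terms of the genus and the number of punctures. No vertex lies in a punctured disc, so $w_v\le R_v$ at the vertices. Since $J$ is a unit, $\log|J|_v$ is constant on the discs and affine along the edges. We subdivide the edges where it changes sign, and put $W_v=2R_v$.

On an edge with $w_v>0$ and coordinate $t$, the sections $\sigma_i$ lift to analytic units $u_i$. The functions $v(q)$ and $v(u_i)$ are affine in $v(t)$, with integer slopes $\alpha_0$ and $\alpha_i$. Put $\vartheta_i=v(u_i)/v(q)$. As $2\sigma_i$ does not vanish, $\vartheta_i$ either is constant or avoids $\frac12\Z$. So we may arrange that $|\vartheta_i|\le\frac12$.

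The slopes are bounded. Indeed $|\alpha_0|\le\deg J$, and $\alpha_i=\alpha_0\vartheta_i$ if $\vartheta_i$ is constant. Otherwise the series for the abscissa on the Tate curve shows that
\[
\left|\frac{x(u_i)-x(q^{1/2})}{x(u_i)-x(-1)}\right|_v=|4u_i^{\pm1}|_v ,
\]
and the quotient on the left is a rational function of bounded degree on $\tilde X$.

Let $\Theta_v$ consist of the values of $\pm\sum m_i\vartheta_i$ at the vertices with $w_v>0$ and at one point of each edge with $w_v>0$. If $b$ lies in a disc, then $w_v$ and the $\vartheta_i$ have the same values as at the adjacent vertex, and (b) holds.

Let $b$ lie on an edge. Then $\mu=\sum n_i\vartheta_i(b)$ is an integer, and $U=q^{-\mu}\prod u_i^{n_i}$ satisfies $U(b)=1$ and $U'(b)=0$. The slope of $v(U)$ is
\begin{equation}\label{kap}
\kappa=\sum n_i\bigl(\alpha_i-\alpha_0\vartheta_i(b)\bigr)\in\Z,\qquad|\kappa|\le cT .
\end{equation}

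Suppose that $\kappa=0$. Then $\sum n_i\vartheta_i$ is constant on the edge, so $\sum m_i\vartheta_i$ varies by $O(\varrho)$. If the edge leads to a cusp, $\sum m_i\vartheta_i$ tends there to the integer $\sum m_i\alpha_i/\alpha_0$, and (a) holds. On any other edge (b) holds.

Suppose that $\kappa\ne0$. Write $U=c\,t^\kappa(1+f)$, with $|f|_v<1$ on the edge and $f$ without constant term. The equation $U'(b)=0$ gives $|\kappa|_v=|tf'(b)|_v$. So the distance from $b$ to an end of the edge, measured by $v(t)$, is at most $v(\kappa)$. If $v(\kappa)\le\varrho w_v(b)/|m|$, then, the slopes being bounded, $w_v$ is at least $w_v(b)/2$ at that end, and each $\vartheta_i$ differs there from $\vartheta_i(b)$ by $O(\varrho/|m|)$. Again (b) holds.

The remaining places form $\mathcal B(b)$. Allowing constants to depend on $m$ and $\varrho$, at such a place we have $w_v(b)\ll v(\kappa)\ll\log T$. The numbers $q$ and $u_i$ at $b$ lie in a local field of degree $O(D)$. So the $\vartheta_i(b)$ have a common denominator $O(D\log T)$. By \eqref{kap}, $\kappa$ takes only $O((D\log T)^{r+1})$ values as $v$ varies in $\mathcal B(b)$. For each of them $\sum_{v\nmid\infty}d_vv(\kappa)=\log|\kappa|\ll\log T$. Hence
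\[
\sum_{v\in\mathcal B(b)}d_vw_v(b)\ll(D\log T)^{r+2},
\]
which is $o(h_\nu)$ by Proposition \ref{deg}.

\smallskip
\emph{Infinite places.} We use $\mathcal W$ and its analogues for the conjugate families. The set of pairs $(a,b)$ with $|a-m|\le\varrho$ and $b\in\Cr(s,a)$ has boundedly many components. Two points of a component are joined by a path taken from a fixed definable family, so each $a_i$ has total variation $O(\varrho)$ along it. Since $b$ is critical, along this path we have
\[
\d\bigl(\beta_a(b)\bigr)=\sum\beta_i(b)\,\d a_i .
\]
So $\beta_a(b)$, and hence also $\beta_m(b)$, varies by $O(\varrho)$ on each component. Now $\vartheta_v$ is an integer combination of the two Betti coordinates, with bounded coefficients. We thus obtain a set $\Theta_v$ for which the first half of (b) always holds.

Put $W_v=c_1(R_v+\log T)$, with $c_1$ large, and suppose that $w_v(b)>W_v$. On the punctured disc containing $b$ choose $t$ with $J=e^{R_v}t^{-\alpha_0}$, $0<|t|<1$. Write $q=t^{\alpha_0}e^{f_0}$ and $u_i=t^{\alpha_i}e^{f_i}$, with $0\le\alpha_i<\alpha_0$ and the $f_i$ holomorphic for $|t|<1$. By definability $\vartheta_i$ has bounded oscillation on the disc, so it is bounded. Therefore ${\rm Re}\,f_i=O(R_v)$ on $|t|=\frac12$, and $f_i'=O(R_v)$ for $|t|\le\frac14$. With $\mu,U,\kappa$ as before, $U'(b)=0$ gives $|\kappa|\le cTR_v|t(b)|<1$. So $\kappa=0$, that is, $\sum n_i(\vartheta_i(b)-\alpha_i/\alpha_0)=0$. Replacing $n$ by $m$ we obtain (a).
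\end{proof}

\subsection{Jacobi forms}

We recall from \cite[\S\S2, 9]{EZ} that the weak Jacobi forms of weight $36$ and index $l$ are the products $\phi=\phi_{-2,1}^lF(\wp,E_4,E_6)$. Here $F$ is isobaric of weight $36+2l$ and has degree $\le l$ in $\wp=\frac1{12}+\frac{u}{(1-u)^2}+\cdots$, and
\[
\phi_{-2,1}=(u-2+u^{-1})\prod_{n\ge1}(1-q^nu)^2(1-q^n/u)^2(1-q^n)^{-4}.
\]
They form a space of dimension at least $(l+1)(l+34)/12$. In $\phi=\sum_{n\ge0,\,p}c(n,p)q^nu^p$ the coefficient depends only on $4ln-p^2$ and on $\pm p$ modulo $2l$. So $\sum_{p=0}^l\lceil p^2/4l\rceil\le(l+1)(2l+25)/24$ linear conditions ensure that only terms with $4ln\ge p^2$ occur. This leaves dimension at least $43l/24$.

For such a term put
\[
\epsilon(n,p,\vartheta)=n+p\vartheta+l\vartheta^2=\Bigl(n-\frac{p^2}{4l}\Bigr)+l\Bigl(\vartheta+\frac p{2l}\Bigr)^2\ge0 .
\]
For given $\vartheta_0$, at most $52\sqrt l$ pairs $(n,p)$ have $\epsilon(n,p,\vartheta)<4$ for some $\vartheta$ within $l^{-1/2}$ of $\vartheta_0$. Hence for large $l$ there are $l$ linearly independent forms $\phi_1,\dots,\phi_l$ over $\Q$ in which, moreover, the terms of this kind for $\vartheta_0=0$ are absent. Let $F_1,\dots,F_l$ be the corresponding polynomials.

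For a point $P\ne0$ on a Weierstrass model put $F(P)=F(x(P)+b_2/12,c_4,-c_6)$ and
\[
\|F(P)\|_v=|F(P)|_v\,|\Delta|_v^{-3-l/6}\exp(-2l\hat\lambda_v(P)),
\]
where $\hat\lambda_v$ is the N\'eron function of \cite[Ch.~VI]{Si}. This does not depend on the model. On $\L$, the $F_i$ are linearly independent polynomials in $\lambda,x$ of degree at most $l+18$.

At a finite place with $|J|_v\le1$, a model with good reduction gives $\log\|F_i(P)\|_v\le c_v$. Here and below the $c_v$ depend on $l$, and vanish outside the places above finitely many places of $\Q$. At the other places, the product formula for $\hat\lambda_v$ on the Tate curve gives
\begin{equation}\label{tate}
\|F(P)\|_v=|\phi(q,u)|_v\,|q|_v^{l\vartheta^2}\,|\Delta(q)|_v^{-3},\qquad\vartheta=v(u)/v(q).
\end{equation}
Thus the term $(n,p)$ contributes, up to its coefficient and a bounded factor, $|q|_v^{\epsilon(n,p,\vartheta)-3}$.

\subsection{Proof of Proposition \ref{small}}

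Suppose that the proposition fails for $\e$. Then for each $j=1,2,\dots$ and almost all $\nu$ we have distinct simple tangencies $b_{j,\nu}$ with $h(\lambda)\ge\e h_\nu$. Passing to a subsequence of the $j$, we may suppose that the limits $\lim_\nu n_{j,\nu}/|n_{j,\nu}|$ converge to a unit vector $a$.

Fix a large $l$ and put $\varrho=1/l$. By Dirichlet's theorem there is an arbitrarily large $m\in e_0\Z^r$ with ${\rm dist}(m,\R a)<\varrho$. We take it so large that $\deg x_m>(l+18)\deg\lambda$. Then the $F_i(\sigma_m)$ are linearly independent functions on $X_{s_\nu}$, of degree bounded independently of $\nu$. So for almost all $\nu$ we can select $l$ of our tangencies, say $b_1,\dots,b_l$, such that ${\rm dist}(m,\R n_j)\le\varrho$, the points $P_j=\sigma_m(b_j)$ are nonzero, and
\[
\mathcal D=\det(F_i(P_j))\neq0 .
\]
Define $\|\mathcal D\|_v$ by normalizing each row as above. Since $\sigma_{n_j}(b_j)=0$, Lemma \ref{silv} gives $\hat h(P_j)\le c\varrho^2h_\nu$. By the product formula,
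\begin{equation}\label{low}
\sum_vd_v\log\|\mathcal D\|_v=-l\sum_j\hat h(P_j)\ge-ch_\nu .
\end{equation}

Now fix $v$, and write $w_j=w_v(b_j)$. If $w_j=0$, the $j$-th row has logarithmic norm at most $c_v$. Otherwise use \eqref{tate}, with $|\vartheta|\le\frac12$, to split it into a main part, made of the terms with $\epsilon<4$, and a remainder. Their logarithmic norms are at most $3w_j+c_v$ and $-w_j+c_v$ respectively. (At infinite places this uses the absolute convergence of the series for $|q|=\frac12$.)

In case (a) of Lemma \ref{loc} the main part is zero. In case (b) the main parts of all the rows lie in one subspace of dimension at most $c\sqrt l$, spanned by the vectors of coefficients $c(n,p)$ attached to $\Theta_v$. Expanding by multilinearity, a nonzero term contains at most $c\sqrt l$ such main parts. Therefore
\[
\log\|\mathcal D\|_v\le-\sum_jw_j+c\sqrt l\,W_v+4\sum_{j:\,v\in\mathcal B(b_j)}w_j+c_v .
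\]
Sum over $v$ and compare with \eqref{low}. As $h(J)=6h(\lambda)+O(1)$, we get
\[
6\e l\,h_\nu\le c\sqrt l\,h_\nu+o(h_\nu),
\]
with $c$ independent of $l$. This is false for large $l$. \qed

\section{Quasi-integral points}\label{S5}

Keep one simple tangency of $X_{s_\nu}$ for each value of $\lambda$, and list them as $b_{1,\nu},b_{2,\nu},\dots$ by increasing $h(\lambda)$. By Proposition \ref{small}, $h(\lambda(b_{j,\nu}))=o(h_\nu)$ for each fixed $j$. Form the fields $k\subset\K$ of \S\ref{heights} with $H_\nu=h_\nu$. We obtain $s\in S(\K)$ with $\tilde h(s)=1$, and points $b_j\in X(\K)$ above $s$ with distinct $\lambda_j=\lambda(b_j)\in k$. By Proposition \ref{deg} their vectors $n_j$ lie in $k^r$. By \eqref{ind}, if $L$ has rank $<r$ then $n_j\in L\otimes k$ for only finitely many $j$. All varieties in this section are over $k$.

\subsection{The divisors}

The tangent vectors $\theta$ to $\L$ at points of $\L_\lambda$, with $\d\lambda(\theta)=1$, form a group $\T_\lambda$ under the differential of the addition law. Its origin is the vector tangent to the zero section. It is an extension of $\L_\lambda$ by $\G_a$, which acts through $y\,\partial/\partial x$. Its class in $H^1(\L_\lambda,\O)$ is the Kodaira--Spencer class, which is nonzero for every $\lambda\in Y$.

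Put $E_j=\L_{\lambda_j}$. Push out $\T_{\lambda_j}^r$ along $n_j:\G_a^r\to\G_a$, and complete the resulting torsor to a $\P_1$-bundle $\mathcal P_j$ over $E_j^r$. The section at infinity $I_j$ has trivial normal bundle, so it is nef. Let $X_j\subset X$ be defined by $\lambda=\lambda_j$; it is finite \'etale over an open subset of $S$. The tangent vectors $(\theta_i)$ to the curves $X_s$ define a morphism $f_j:X_j\to\mathcal P_j\setminus I_j$.

\begin{lemma}\label{int}
We have $\tilde h_{I_j}(f_j(b_j))\le0$.
\end{lemma}

\begin{proof}
View $\ell_1=x-\lambda$ and $\ell_2=x-1$ as sections of $x^*\O(1)$, and let $U_1,U_2\subset\L$ be the affine sets where they do not vanish. Let $\partial_1,\partial_2$ be the lifts of $\partial/\partial\lambda$ which annihilate $x$ and $x/\lambda$ respectively. They are sections of $\T$ over $U_1$ and $U_2$, equal to the origin along the zero section, and $\partial_2-\partial_1=x/(\lambda y)$. If $\{\iota,\iota'\}=\{1,2\}$, the function $\ell_{\iota'}x/(\lambda y\,\ell_\iota)$ is regular on $U_\iota$.

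For $\iota\in\{1,2\}^r$ put
\[
\ell_\iota=\prod_i\ell_{\iota_i}(x_i),\qquad\zeta_\iota=\sum_in_i(\theta_i-\partial_{\iota_i}),
\]
where $n=n_j$. The $\ell_\iota$ generate a line bundle $A$ on $\mathcal P_j$. Together with the $\ell_\iota\zeta_\iota$ they generate $A\otimes\O(I_j)$. Call a system of constants $C_v\ge1$ \emph{negligible} if $\sum d_v\log C_v\ll1+h(\lambda(b_{j,\nu}))+\log T_\nu$, which is $o(h_\nu)$. It suffices to show that, at $b_{j,\nu}$,
\begin{equation}\label{neg}
\max_\iota|\ell_\iota\zeta_\iota|_v\le C_v\max_\iota|\ell_\iota|_v\qquad\text{with negligible $C_v$.}
\end{equation}

Fix $v$. For $P\in\L_\lambda$ let $\iota(P)\in\{1,2\}$ maximize $|\ell_\iota(P)|_v$. Since $\ell_2-\ell_1=\lambda-1$, any fixed regular function on $U_{\iota(P)}$ is bounded at $P$ by negligible constants. For $\theta$ above $P$ put $\zeta(\theta)=\theta-\partial_{\iota(P)}(P)$. The defect $\zeta(\theta+\theta')-\zeta(\theta)-\zeta(\theta')$ is the value at $(P,P',P+P')$ of one of eight fixed regular functions, defined on closed subvarieties of products of three sets $U_\iota$. So it is bounded by negligible constants.

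The tangency says that $\sum n_i\theta_i=0$ in $\T_\lambda$. Hence $\sum n_i\zeta(\theta_i)$ is a signed sum of $O(T_\nu)$ defects. This bounds $\zeta_\iota$ for the $\iota$ which maximizes $|\ell_\iota|_v$. The formula for $\partial_2-\partial_1$ then gives \eqref{neg}.
\end{proof}

\subsection{Bigness}

By a \emph{pole} of $f_j$ on a variety we mean a divisorial valuation of its function field whose centre in $\mathcal P_j$ lies in $I_j$.

\begin{lemma}\label{pole}
Let $V\subset S$ be closed, irreducible and of positive dimension. For all but finitely many $j$, on each component $V'$ of $X_j|_V$ the map $f_j$ has a pole whose centre on $V$ is a divisor.
\end{lemma}

\begin{proof}
As $G$ is monic, $G(\cdot,\lambda_j)$ vanishes identically on $V$ for only finitely many $j$. Let $\bar V$ be a normal projective compactification of the normalization of $V$, and let $\bar V'$ be its normalization in $k(V')$.

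First we exclude poles above the finitely many boundary divisors of $\bar V$. Let $R$ be the local ring of one of them, with a sufficiently divisible root of a uniformizer adjoined. Normalize $Y\times{\rm Spec}\,R$ in the function field of the generic curve of the family over $V$. By Abhyankar's lemma this cover is \'etale above the generic point of the special fibre, and by properness the map to $\L^r$ is defined there. Both properties therefore hold above $\lambda=\lambda_j$ for all but finitely many $j$. There $\partial/\partial\lambda$ lifts to a regular vector field, so $f_j$ has no pole.

It remains to find a pole along some divisor of $\bar V'$. Suppose that there is none. Let $Q\subset\bar V'$ be the inverse image of a general complete intersection curve of $\bar V$, of fixed degree. It is smooth and irreducible and avoids any given subset of codimension two. So $f_j$ maps $Q$ to $\mathcal P_j\setminus I_j$, and our torsor becomes trivial on $Q$. If $g_i:Q\to E_j$ are the maps given by the $\sigma_i$, this means that $\sum n_{j,i}\,g_i^*=0$ on $H^1(E_j,\O)$.

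Compose with $g_{p*}$. The endomorphisms $g_{p*}g_i^*$ of $E_j$ act as rational or imaginary quadratic numbers. The $n_{j,i}$ are represented by rational integers, so we may take traces. We find that $n_j$ lies in the kernel of the Gram matrix of the quadratic form $m\mapsto\deg\sum m_ig_i$. The degrees of the $g_i$ are bounded independently of $j$, so only finitely many integer matrices occur. Hence, for all but finitely many $j$, the matrix must be zero.

Then the $g_i$ are constant. Since $Q$ meets every divisor, the $\sigma_i$ are constant on $V'$. So all the curves $C_{s'}$ with $s'\in V$ pass through one point above $\lambda_j$. Two distinct curves have finitely many common points, so this too happens for only finitely many $j$.
\end{proof}

\begin{lemma}\label{big}
Let $V\subset S$ be closed and irreducible, of dimension $e$. Choose $j_1,\dots,j_e$ successively, each outside a finite set depending on the previous ones. Then for every component $V'$ of $(X_{j_1}\times_S\dots\times_SX_{j_e})|_V$, and every projective model of $V'$ on which the $f_{j_i}$ are morphisms, we have
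\[
f_{j_1}^*I_{j_1}\cdots f_{j_e}^*I_{j_e}>0 .
\]
\end{lemma}

\begin{proof}
We use induction on $e$, the case $e=0$ being trivial. Choose $j_1$ by Lemma \ref{pole}. Each component of $X_{j_1}|_V$ gives a pole, centred on a divisor $V_1$ of $V$. Choose $j_2,\dots,j_e$ so as to suit all these finitely many $V_1$, and so that $G(\cdot,\lambda_{j_i})$ does not vanish identically on them.

The intersection number does not depend on the model. Extend the pole to $k(V')$, and take a smooth model on which it is a divisor $P$. Then $P\le f_{j_1}^*I_{j_1}$. For $i\ge2$ the map $X_{j_i}\to S$ is finite near the generic point of $V_1$. So $P$ maps dominantly, with finite degree, to a component of $(X_{j_2}\times_S\dots\times_SX_{j_e})|_{V_1}$, compatibly with the $f_{j_i}$. As all the divisors are nef, our product is at least $P\cdot f_{j_2}^*I_{j_2}\cdots f_{j_e}^*I_{j_e}$, which is positive by induction.
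\end{proof}

\subsection{Proof of Theorem \ref{leg}(i)}

Let $V$ be the Zariski closure of $s$ over $k$. It has dimension $e\ge1$, since $\tilde h(s)=1$. Choose $j_1,\dots,j_e$ as in Lemma \ref{big}. Then $(b_{j_1},\dots,b_{j_e})$ is a generic point of some $V'$. On a suitable smooth model, $\sum f_{j_i}^*I_{j_i}$ is nef with positive top self-intersection, hence big. By Kodaira's lemma, some multiple of it exceeds the pull-back of the hyperplane class of a projective closure of $S$ by an effective divisor. A generic point is not on that divisor, so
\[
1=\tilde h(s)\le c\sum_i\tilde h_{I_{j_i}}(f_{j_i}(b_{j_i}))\le0
\]
by Lemma \ref{int}. This contradiction completes the proof. \qed

\section{Points with two relations}\label{S6}

We return to the setting of Section \ref{S2}, now with double tangencies $b_{j,\nu}$ having distinct values of $\lambda$. Their vectors need not satisfy \eqref{T}, so we argue differently. Either $h_\nu$ is bounded or $h_\nu\to\infty$, and we exclude both cases.

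\subsection{Bounded height}

Suppose that $h_\nu$ is bounded. By Lemma \ref{silv} so are the $h(\lambda(b_{j,\nu}))$. There is a compact set $S_0\subset S(\C)$ containing at least half of the conjugates of $s_\nu$ over $K_0$. As before we may suppose that $\lim_\nu n_{j,\nu}/|n_{j,\nu}|$ tends to a unit vector $a$ as $j\to\infty$.

Let $\e>0$. For $s\in S_0$, remove from the $\lambda$-line the discs of chordal radius $\e$ centred at $\infty$, at the roots of $G(s,\cdot)$ and at the images of $\Cr(s,a)$. There are at most $c$ such discs. Above their compact complement $\eta_a$ does not vanish, and this persists for nearby $s$ and $a$. By compactness of $S_0$, there is a neighbourhood of $a$ such that, for each $s\in S_0$, the critical points of all the $\beta_{a'}$ with $a'$ in this neighbourhood lie above $c$ discs of radius $\e$.

Take $c+1$ of our tangencies with $n_j/|n_j|$ in the neighbourhood. At each embedding over $K_0$ which sends $s_\nu$ into $S_0$, two of the $\lambda_j$ fall in the same disc. On the other hand, the product formula for the chordal distances $\delta_v\le1$ gives
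\[
\sum_vd_v\log\delta_v(\lambda_i,\lambda_j)^{-1}\le h(\lambda_i)+h(\lambda_j)+\log2 .
\]
Summing over the pairs, we find that $\log(1/2\e)$ is bounded independently of $\e$, which is absurd.

\subsection{Large height}

Suppose that $h_\nu\to\infty$ and that the curves are primitive. Choose an orthonormal pair in each $\Lambda(b_{j,\nu})\otimes\R$. Taking limits in $\nu$ and then along a subsequence of the $j$, we obtain an orthonormal pair $a,a'$. Let $N=\dim S$, and let $X^{[N]}$ be the $N$-th fibre power of $X$ over $S$. For $\beta_a=(\beta_{a,1},\beta_{a,2})$ let $\Omega_a$ be the Betti form $\d\beta_{a,1}\wedge\d\beta_{a,2}$, oriented so as to be a semipositive $(1,1)$-form. Its kernel is that of $\d\beta_a$.

\begin{lemma}\label{nondeg}
The form $\sum_{j\le N}{\rm pr}_j^*(\Omega_a+\Omega_{a'})$ is positive definite at some point of $X^{[N]}(\C)$.
\end{lemma}

\begin{proof}
For $\xi\in T_sS$ let $\partial_\xi$ denote the derivative with $\lambda$ fixed. For $b\in X_s$ consider the linear form
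\[
\ell_b(\xi)=\partial_\xi z_a\cdot\eta_{a'}-\partial_\xi z_{a'}\cdot\eta_a\quad\text{at $b$.}
\]
A vector in the kernel at $(b_1,\dots,b_N)$ projects to a $\xi$ with all $\ell_{b_j}(\xi)=0$. If $\xi=0$ and no $b_j$ is critical for $\beta_a$, the vector is zero. So we are done if for some $s$ the $\ell_b$ span $T_s^*S$.

Otherwise, for each $s$ there is $\xi\ne0$ with $f\eta_{a'}=f^*\eta_a$ on $X_s$, where $f=\partial_\xi z_a$ and $f^*=\partial_\xi z_{a'}$ are holomorphic. Differentiating $z_a=\beta_a\cdot\omega$ and the definition of $\eta_a$ shows that $\partial\eta_a/\partial\bar\lambda=\chi\,\overline{\eta_a}$, with a nowhere vanishing $\chi$ independent of $a$. Hence also $f\,\overline{\eta_{a'}}=f^*\,\overline{\eta_a}$. If $f\neq0$, then $f^*/f$ is real, hence a constant $\kappa$. This gives $\eta_{a'-\kappa a}=0$ identically, against Lemma \ref{crit}. So $f=0$, and then $f^*=0$.

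The vectors $\xi$ with $f=f^*=0$ thus form a nonzero holomorphic subbundle over some open set. Integrating it, we get an arc along which $z_a$ and $z_{a'}$ are constant. By Lemma \ref{arc} its fixed lattice $L\in\mathcal R$ has rank at least $2$. By primitivity all the $\sigma_i(t)$ are defined over the fixed field $\C(\lambda,\sigma_m:m\in L)$. Its Mordell--Weil group is countable, so $L=\Z^r$, a contradiction.
\end{proof}

We use the following facts from \cite[Chapters 5 and 6]{YZ}. For $m\in\Q^r$ there is a nef adelic $\Q$-line bundle $L_m$ on $X$, quadratic in $m$, with height function $\hat h(\sigma_m)$ and with curvature a fixed positive multiple of $\Omega_m$. On a variety of dimension $p$, the geometric self-intersection $L^p$ of a nef adelic line bundle is at least the integral of the $p$-th power of its curvature. If $A$ is also nef and $L^p>p\,\e\,L^{p-1}A$, then $h_L\ge\e h_A-O(1)$ on a dense open set.

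Apply this on $X^{[N]}$, with $L=\sum{\rm pr}_j^*(L_m+L_{m'})$ and with $A$ the hyperplane class coming from $S$. For rational $(m,m')$ near $(a,a')$, Lemma \ref{nondeg} bounds $L^p$ from below, while $L^{p-1}A$ is bounded above. So there is $\e>0$, independent of $(m,m')$, such that
\begin{equation}\label{ineq}
\sum_{j\le N}\bigl(\hat h(\sigma_m(b_j))+\hat h(\sigma_{m'}(b_j))\bigr)\ge\e h(s)-O(1)
\end{equation}
on a dense open set. The open set and the $O(1)$ may depend on $(m,m')$.

The complement of the open set cuts on $X_{s_\nu}^N$ a proper subset of bounded degree, which cannot contain a sufficiently large grid. So \eqref{ineq} holds for some $N$-tuple of our tangencies, whose orthonormal pairs are as close to $(a,a')$ as we wish. By Lemma \ref{silv} the left side is then at most $\e h_\nu/2$, if $(m,m')$ is close enough to $(a,a')$. This contradicts $h_\nu\to\infty$, and proves Theorem \ref{leg}(ii), and with it Theorem \ref{main}. \qed

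\subsection{The remaining case}

Pink's conjecture \cite{Pi} contains the following assertion.

\smallskip
(P) \emph{Let $V\subset(\L^r)^N$ be an irreducible variety over $\Qb$ which dominates $Y^N$ and lies in no proper flat subgroup scheme. Then the points of $V$ lying in flat subgroup schemes of codimension $>\dim V$ are not Zariski dense in $V$.}

\begin{proposition}\label{pink}
If {\rm(P)} holds, then $|M_\Gamma|\le c(g,\delta,H)$ with no further hypothesis on $\Gamma$.
\end{proposition}

\begin{proof}
By Theorem \ref{leg}(i) we need only bound the double tangencies. If they were unbounded, take $N>\dim S$ and let $V$ be the closure of the image of $X^{[N]}$ in $(\L^r)^N$. Then $\dim V<2N$. As $V$ contains $C_\nu^N$, it satisfies the hypotheses of (P). The $N$-tuples of double tangencies are Zariski dense in $V$, by the grid argument just used. Each lies in a flat subgroup scheme of codimension $2N$, contradicting (P).
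\end{proof}

\end{document}
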